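# Bounded Huygens fields in two dimensions are fermion bilinears

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all families of Bose fields in 1+1 dimensions that have bounded smeared operators and commute at spacelike and timelike distance. Up to additive constants, they are trace-class bilinears in derivatives of free left- and right-moving Majorana fields. Translation covariance is the only symmetry assumed. In particular, non-trivial such fields with integer chiral scaling dimensions do not exist, which answers a question of Grott and Rehren.

## 1. Results

Put $u=t+x$ and $v=t-x$. A *bounded Huygens family* is a set, finite or infinite, of hermitian operator-valued tempered distributions $\Phi$ on a Hilbert space $H$ such that:

* **(H1)** The fields are covariant under translations $U(a,b)=e^{i(aP+bQ)}$ with $P,Q\ge0$. The invariant vectors are the multiples of a cyclic unit vector $\Omega$.
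* **(H2)** Every smeared operator $\Phi(F)$ is bounded.
* **(H3)** $[\Phi(u,v),\Phi'(u',v')]=0$ whenever $u\ne u'$ and $v\neq v'$.

### Previous results

Buchholz observed that $\psi(u)\otimes\psi(v)$, with $\psi$ a free chiral Fermi field, is such a field. Baumann showed that non-trivial chiral Bose fields are unbounded. Both results are reported by Rehren [R], who constructed bounded Bose fields violating (H3).

Baumann [B] determined, up to a sequence of constants, the truncated functions of a single conformally covariant scalar bounded Huygens field of odd dimension $2m+1$. Grott and Rehren [GR] proved that such a field is a weighted s-product (a sum of independent copies) of $\partial^m\psi\otimes\partial^m\psi$. They noted the extension to unequal half-integer chiral dimensions, and left open whether examples with integer chiral dimensions exist. I know of no stronger classification.

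### New results

For real Hilbert spaces $V,V'$, let $\psi_j(u)$ and $\chi_k(v)$ be mutually anticommuting free Majorana fields in their vacuum representation, indexed by orthonormal bases of $V$ and $V'$. We normalise $\{\psi_j(u),\psi_{j'}(u')\}=\delta_{jj'}\delta(u-u')$, and likewise for $\chi$.

**Theorem 1.** *For every bounded Huygens family there are real Hilbert spaces $V,V'$ such that the family is unitarily equivalent to*
$$\Phi(u,v)=c_\Phi+i\sum_{m,n=0}^{N_\Phi}\ \sum_{j,k}T^{jk}_{\Phi,mn}\,\partial^m\psi_j(u)\,\partial^n\chi_k(v),\tag{1}$$
*restricted to the cyclic subspace of the vacuum. Here $c_\Phi\in\mathbb R$, $N_\Phi<\infty$, and the $T_{\Phi,mn}$ are real trace-class matrices. Conversely, all such data define a bounded Huygens family.*

**Corollary 2.** *Let $\Phi$ be a non-constant member of such a family, with two-point function $W$.*

*(a) Suppose $W(ru,sv)=r^{-2h_+}s^{-2h_-}W(u,v)$ for all $r,s>0$, with $h_\pm\in\mathbb R$. Then $h_+=m+\frac12$ and $h_-=n+\frac12$ for integers $m,n\ge0$, and $\Phi$ is an s-product of $\partial^m\psi\otimes\partial^n\psi$ with summable weights. In particular, the scaling dimension of a scalar field must be an odd integer.*

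*(b) If $W$ is Lorentz invariant, only terms with $m=n$ occur in (1).*

Thus the restriction on the dimension in [B, GR] becomes a conclusion, and the classification extends to arbitrary families without scale or Lorentz covariance. The proof does not use the theorems of [B, GR].

The converse in Theorem 1 is immediate. The map $\theta(\xi\otimes\eta)=i\psi(\xi)\chi(\eta)$ satisfies $\|\theta(t)\|\le\|t\|_1$, where $\|\cdot\|_1$ is the trace norm. With the kernel theorem this gives (H2), while (H1) and (H3) are clear.

*Proof of Corollary 2.* Apart from an atom at $0$ proportional to $c_\Phi^2$, the Fourier transform of $W$ has density proportional to $\|\sum(ip)^m(iq)^nT_{\Phi,mn}\|_2^2$ on $p,q>0$.

In (a), comparing highest and lowest powers leaves a single pair $(m,n)$, and then $c_\Phi=0$. The singular value decomposition gives $\Phi=\sum_k\alpha_k\, i\,\partial^m\psi_k\,\partial^n\chi_k$ with $\sum\alpha_k<\infty$. These bilinears are independent, and each has the Wightman functions of $\partial^m\psi\otimes\partial^n\psi$.

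In (b), the polynomial stays bounded along $(rp,q/r)$, $r>0$, which forces $m=n$. ∎

Sections 2–4 show that boundedness forces all commutators to be chiral. Sections 5–7 reconstruct the fermions.

## 2. Nets and strip fields

Write $\omega=\langle\Omega,\cdot\,\Omega\rangle$, $M_b=U(0,b)MU(0,b)^*$ and $\Phi(f,g)=\Phi(f\otimes g)$. By the closed graph theorem, bounded fields are norm continuous in the test function. We use compactly supported test functions when discussing supports, and extend identities to $\mathcal S=\mathcal S(\mathbb R)$ by continuity.

Put $\hat f(p)=\int f(u)e^{ipu}du$ and $f_\lambda=e^{-i\lambda u}f$. Let $\mathcal S_\pm$ consist of the $f$ with $\hat f\in C_c^\infty(\pm(0,\infty))$. The *mirror* of a statement is obtained by exchanging $u$ and $v$.

Since $Q\ge0$, a function $b\mapsto\langle\Psi,e^{ibQ}\Psi'\rangle$, or a uniform limit of sums of such functions, vanishes identically if it vanishes for large $b$. We call this *analyticity*.

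A continuous bilinear map $C$ from $\mathcal S\times\mathcal S$ to a Banach space that vanishes on pairs with disjoint supports has a unique expansion
$$C(f,h)=\sum_{j=0}^N C_j(f^{(j)}h),\tag{2}$$
where $N$ depends only on the order of $C$. The tempered distributions $C_j$ can be recovered in two ways.

* **(E1)** Test $C$ on $(u-u')^j\vartheta(u)\varphi(u')/j!$, with $\vartheta=1$ near $\operatorname{supp}\varphi$. Thus $C_j(\varphi)$ is a finite sum of values $C(f,h)$, with supports arbitrarily near $\operatorname{supp}\varphi$.
* **(E2)** In the Fourier variables $k,p$ of $f,h$, test $C$ on $e_j(k)\hat\varphi(k+p)$. Here the suitably normalised $e_j\in C_c^\infty$ are dual to the monomials, and can be supported in any prescribed interval.

If $C$ is invariant under joint translations, each $C_j(\varphi)$ is a constant times $\int\varphi$.

### Nets

A *net* consists of a strongly continuous $U$ with $P,Q\ge0$, an invariant unit vector $\Omega$, and unital C\*-algebras $\mathfrak B(I,J)$. These are indexed by bounded open, possibly empty, sets $I,J\subset\mathbb R$, are increasing and covariant, and satisfy:

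* **(N1)** Their elements have norm-continuous translation orbits, and $\Omega$ is cyclic for their union.
* **(N2)** $\mathfrak B(I,J)$ commutes with $\mathfrak B(I',J')$ if $I\cap I'=J\cap J'=\emptyset$.
* **(N3)** Let $\mathfrak M_r(I,J)$ be the von Neumann algebra generated by all $\mathfrak B(I',J')$ with $I'\subset I\cup\{|u|>r\}$ and $J'\subset J\cup\{|v|>r\}$. Then $\mathfrak B(I,J)$ consists of all elements of $\bigcap_r\mathfrak M_r(I,J)$ with norm-continuous orbit.

A system satisfying (N1) and (N2) can be *saturated* by taking (N3) as a definition. This leaves the $\mathfrak M_r$ unchanged. It also preserves (N2): a new element for $(I,J)$ commutes with every old algebra whose index sets are disjoint from $I$ and $J$, hence with $\mathfrak M_r(I',J')$ for large $r$.

A bounded Huygens family therefore generates a net. **Until Section 5 we do not assume that the vacuum is unique.**

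**Lemma 3.** *(a) $\mathfrak M_r(\emptyset,\emptyset)\Omega$ is dense, and $\Omega$ separates each $\mathfrak B(I,J)$.*

*(b) $M\in\mathfrak B(I,J)$ commutes with $P$ if and only if $M\in\mathfrak B(\emptyset,J)$.*

*(c) For $M\in\mathfrak B(I,J)$, the weak limit $\varepsilon_R(M)=\lim_{|a|\to\infty}U(a,0)MU(a,0)^*$ exists and lies in $\mathfrak B(\emptyset,J)$. The vector $\varepsilon_R(M)\Omega$ is the projection of $M\Omega$ onto $\ker P$.*

*Proof.* (a) If $\Psi\perp\mathfrak M_r(\emptyset,\emptyset)\Omega$ and $M$ is local, then $\langle\Psi,U(t,t)M\Omega\rangle$ vanishes for large $t$, hence for $t=0$. Separation follows from (N2).

(b) "Only if" follows from (N3). For $M\in\mathfrak B(\emptyset,J)$, large $b$ and all $a$,
$$\langle M\Omega,U(a,b)M\Omega\rangle=\langle M^*\Omega,U(-a,-b)M^*\Omega\rangle .$$
This bounded function of $a$ has spectrum in both closed half-lines, so it is constant. By analyticity the left side is also constant for $b=0$. Now apply (a).

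(c) Every weak limit point lies in $\mathfrak B(\emptyset,J)$ by (N3), and by (b) has the stated value on $\Omega$. By (a) it is unique. ∎

The map $\varepsilon_R$ extends to norm limits. Its mirror is denoted $\varepsilon_L$.

### Strip fields

A *strip field with support $J$* is a norm-continuous linear map $X:\mathcal S\to B(H)$, covariant under $u$-translations, with $X(f)\in\mathfrak B(I,J)$ for $\operatorname{supp}f\subset I$. Its adjoint $X^*(f)=X(\bar f)^*$, its translates $X_b$ and its derivative $\partial X$ are strip fields. We call $X$ *constant* if $\partial X=0$.

Strip fields $X,Y$ are *mutually local* if $[X(f),Y(h)]=0$ for disjointly supported $f,h$. This holds if the supports of $X$ and $Y$ are disjoint. For mutually local fields, (2) defines the *brackets* $X_{(j)}Y$:
$$[X(f),Y(h)]=\sum_j (X_{(j)}Y)(f^{(j)}h).$$
By (E1), the brackets are strip fields, local to every field that is local to both $X$ and $Y$. They are all constant if and only if every $[X(f),Y(h)]$ commutes with $P$. We shall often use that **a constant field commutes with every field local to it**.

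**Lemma 4.** *For strip fields $X,Y$ there are a number $c$ and a polynomial $w_{X,Y}$ with*
$$\langle X(f)\Omega,Y(h)\Omega\rangle=c\,\overline{\hat f(0)}\hat h(0)+\int_0^\infty\overline{\hat f}\,\hat h\,w_{X,Y}\,\frac{dp}{2\pi}.$$
*Put $\deg X=\deg w_{X,X}$. Then $\deg X^*=\deg X$, and $X$ is constant if and only if $\deg X=-\infty$. If $\omega([X_b^*(f),X(h)])=0$ for all $f,h$ and all large $b$, then $X$ is constant.*

*Proof.* By Bochner–Schwartz, the two-point function is given by a measure on $[0,\infty)$. For large $b$, the Fourier transform of $\omega([X(f)^*,Y_b(h)])$ is a polynomial $w_b$, whose degree is bounded in terms of the orders of $X$ and $Y$.

On $p>0$, $w_b$ is the density for the pair $(X,Y_b)$. So a fixed derivative of that density vanishes for large $b$, and by analyticity for all $b$. On $p<0$ we have $w_b(p)=-w_{Y_b^*,X^*}(-p)$. Taking $Y=X$, Cauchy–Schwarz and analyticity give $\deg X\le\deg X^*$, hence equality. The remaining claims follow from analyticity and Lemma 3(a). ∎

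Clearly $\deg X_b=\deg X$ and $\deg\partial X=\deg X+2$. On fields of degree at most $d$, the coefficient of $p^d$ in $w_{X,Y}$ is a positive semidefinite form. Its null space consists of the fields of degree less than $d$. Writing $\sigma_dX$ for the class of $X$ in the quotient, we have, as $\lambda\to\infty$,
$$\lambda^{-d}\langle X(f_\lambda)\Omega,Y(h_\lambda)\Omega\rangle\to\langle\sigma_dX,\sigma_dY\rangle\int\bar fh,\qquad X(f_{-\lambda})\Omega=O(\lambda^{-\infty}).\tag{3}$$

## 3. High-frequency estimates

**Lemma 5.** *Let $X,Y$ be mutually local, and put $Z_j=X_{(j)}Y$.*

*(a) $\deg Z_j\le\deg Y$.*

*(b) If $\deg X,\deg Y\le d$, with $d\ge0$, then $\deg Z_d\le0$ and $Z_j=0$ for $j>d$.*

*Proof.* (a) Fix nonzero $f\in\mathcal S_-$ and $h\in\mathcal S_+$. If $D\ge0$ and all $\deg Z_j\le D$, then (3) gives
$$\lambda^{-D}\|[X(f),Y(h_\lambda)]\Omega\|^2\to\int|h|^2\Big\|\sum_jf^{(j)}\sigma_DZ_j\Big\|^2du.\tag{4}$$
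The $f^{(j)}$ are linearly independent and $h\ne0$ almost everywhere. So the limit vanishes only if every $\sigma_DZ_j$ does. Since $X(f)\Omega=0$, the norm on the left is at most $\|X(f)\|\,\|Y(h_\lambda)\Omega\|$. The limit therefore vanishes when $D>\deg Y$.

(b) Suppose some $Z_j$ is non-constant, and let $D=\max_j(\deg Z_j+2j)$. The polynomial
$$\zeta(t)=\sum_j(-t)^j\sigma_D(\partial^jZ_j)$$
is nonzero and has degree at most $D/2$. By (a), it vanishes at $0$ to order at least $(D-d)/2$. Leibniz' rule gives
$$\partial^i(Y_{(i)}X)=-\sum_j(-1)^j\binom ji\partial^jZ_j .$$
By (a), the left side has degree at most $d+2i$. So $\zeta$ also vanishes at $1$ to order at least $(D-d)/2$. Hence $D\le2d$, and $\deg Z_d\le0$.

Let $k$ be the largest index with $Z_k\ne0$. For compactly supported $f,h$, large $r$ and $M\in\mathfrak M_r(\emptyset,\emptyset)$,
$$\omega(M[X(f_{-\lambda}),Y(h_\lambda)])=(i\lambda)^k\omega(MZ_k(fh))+O(\lambda^{k-1}).$$
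Moving $M$ between the two fields and using (3) shows that the left side is $O(\lambda^d)$. By Lemma 3(a), $k\le d$. ∎

Let $\mathcal D$ be the space of vectors with bounded $P$-spectrum. The next lemma allows overlapping supports.

**Lemma 6.** *Let $\deg X,\deg Y\le d$, with $d\geq 0$. There is a finite linear combination $\Gamma$ of operators $\varepsilon_R(X(\varphi)^*Y(\varphi))$, $\varphi\in\mathcal S_+$, such that*
$$\lambda^{-d}X(f_\lambda)^*Y(h_\lambda)\Psi\to\Big(\int\bar fh\Big)\Gamma\Psi\qquad(f,h\in\mathcal S,\ \Psi\in\mathcal D).$$

*Proof. Existence of the limit.* Let $E=1_{[0,\Lambda]}(P)$ and $G_b(f,h)=X^*(f)e^{ibQ}Y(h)E$. If $\operatorname{supp}\hat f\subset(-\infty,-\Lambda)$, then $X^*(f)E=0$. For such $f$ and large $b$, Lemma 5 gives
$$G_b(f,h)=\sum_{j\le d}O_j^b(f^{(j)}h),\tag{5}$$
with $O^b_j(\varphi)=(X^*_{(j)}Y_b)(\varphi)e^{ibQ}E$. Use (E2) to define $O_j^b$ from $G_b$ for every $b$. By analyticity, (5) and the $u$-covariance of $O_j^b$ hold for every $b$.

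For any $f\in\mathcal S$, the function $\overline{f_\lambda}$ satisfies the spectral condition up to an error $O(\lambda^{-\infty})$ in $\mathcal S$. Thus, in norm,
$$\lambda^{-d}X(f_\lambda)^*Y(h_\lambda)E\to i^dO_d^0(\bar fh).$$

*Constancy of $O_d^0$.* First let $X=Y$, and put $o^b(\varphi)=i^dO_d^b(\varphi)\Omega$. The pairing $\langle o^b(\varphi_1),e^{icQ}o^{b'}(\varphi_2)\rangle$ is given by a measure on $[0,\infty)$. For large $b,b'$, its density on $(0,\infty)$ is constant by Lemma 5(b). By analyticity in each variable, the same holds for $b=b'=0$. Off the diagonal, the position-space kernel is therefore
$$\kappa_0(c)+\frac{\kappa(c)}{2\pi i(u-u')}.$$

For large $c$ and disjointly supported $f,h$, the positive operators $Y(f_\lambda)^*Y(f_\lambda)$ and $Y_c(h_\lambda)^*Y_c(h_\lambda)$ commute. So the kernel is nonnegative on both sides of the diagonal, which forces $\kappa(c)=0$. By analyticity $\kappa(0)=0$, that is, $\partial o^0=0$.

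By polarisation, $\partial O_d^0\Omega=0$ for all pairs of fields of degree at most $d$. Apply this to $(X,Y_b)$. Lemma 3(a) shows that $X^*_{(d)}Y_b$ is constant for large $b$. By analyticity $\partial O_d^0=0$. Hence $i^dO_d^0(\varphi)=(\int\varphi)\Gamma_\Lambda$, where $\Gamma_\Lambda$ commutes with $P$.

*Identification of $\Gamma_\Lambda$.* Take $\hat\varphi\in C_c^\infty(\Lambda,\infty)$ with $\|\varphi\|_2=1$. By (5), $X(\varphi_\lambda)^*Y(\varphi_\lambda)E$ is a polynomial in $\lambda\ge0$ of degree at most $d$, with $\lambda^d$-coefficient $\Gamma_\Lambda$. Thus $\Gamma_\Lambda=M_\Lambda E$, where $M_\Lambda$ is a $d$-th divided difference of $X(\varphi_\lambda)^*Y(\varphi_\lambda)$. Translating gives $\Gamma_\Lambda=\varepsilon_R(M_\Lambda)E$.

The operators $\varepsilon_R(M_\Lambda)$ lie in one algebra $\mathfrak B(\emptyset,J)$ and agree on $\Omega$. So they are independent of $\Lambda$. ∎

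## 4. Commutators are chiral

We use a version of the familiar device of moving charges to infinity, as in Doplicher–Haag–Roberts theory.

### The double of a net

Form the ultrapower of $H$ along an ultrafilter tending to $b=+\infty$, with $U$ acting componentwise. For $M\in B(H)$ and $s=\pm$, let $M^s$ be the operator $(M_{sb})_b$. The isometries $\iota_s\Psi=(U(0,sb)\Psi)_b$ intertwine $U$ and satisfy $M^s\iota_s=\iota_sM$.

Restrict the C\*-algebras generated by $\mathfrak B(I,J)^+\cup\mathfrak B(I,J)^-$ to their joint cyclic subspace of $(\Omega)_b$. Norm continuity of the orbits gives strong continuity of $U$ there. It also allows integrals over translations to be taken componentwise, so the spectrum condition holds. Operators from opposite copies commute whenever their sets $I$ are disjoint. Thus (N1) and (N2) hold, and saturation gives a net, the *double*.

For strip fields $X,Y$, the fields $X^s$ and $Y^{-s}$ are mutually local, and $\deg X^s=\deg X$. Moreover, (N3) gives:

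**(D)** If $\hat M$ is a polynomial in operators $M^s$ with $M\in\mathfrak B(I,J)$ and $M'^{-s}$ with $M'\in\mathfrak B(I,J')$, then $\iota_s^*\hat M\iota_s$ is the weak ultralimit of the same polynomial in $M$ and $M'_{-2sb}$. It lies in $\mathfrak B(I,J)$.

### Strict lowering of the degree

**Lemma 7.** *Let $X,Y$ be strip fields with $\deg Y=d\ge0$.*

*(i) In the double, $\deg\big(X^s{}_{(j)}Y^{-s}\big)<d$.*

*(ii) Suppose $X,Y$ have disjoint supports, and $\partial Y$ commutes with $\varepsilon_R(M)$ for all $M$ in the C\*-algebra generated by $X$ and $Y$. Then $\deg X_{(j)}Y<d$.*

*Proof.* Fix nonzero $f\in\mathcal S_-$ and $h\in\mathcal S_+$. The operator $A=X(f)$ preserves $\mathcal D$.

In case (ii), put $y_\lambda=\lambda^{-d/2}Y(h_\lambda)$ and $z_\lambda=[A,y_\lambda]$. By Lemmas 5(a) and 6,
$$y_\lambda^*y_\lambda\to\gamma,\qquad y_\lambda^*z_\lambda\to\beta,\qquad z_\lambda^*z_\lambda\to\alpha$$
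on $\mathcal D$, with bounded limits that commute with $P$. Define a positive map $\Theta$ on $B(H)$ by the ultralimit, as $\lambda\to\infty$,
$$\langle\Psi,\Theta(M)\Psi'\rangle=\lim\langle y_\lambda\Psi,My_\lambda\Psi'\rangle\qquad(\Psi,\Psi'\in\mathcal D).$$

By hypothesis, $\alpha$ and $\beta$ commute with $Y(\varphi)$ and $Y(\varphi)^*$ for all $\varphi\in\mathcal S_+$. Hence they commute with $y_\lambda$ and $\gamma$. Also $\gamma$ commutes with $A$, because the supports are disjoint. Therefore
$$\begin{gathered}\Theta(1)=\gamma,\qquad\Theta(\beta)=\gamma\beta,\qquad\Theta(\alpha)=\gamma\alpha,\\ \Theta(A)=\gamma A+\beta,\qquad \Theta(A^*A)=\gamma A^*A+A^*\beta+\beta^*A+\alpha.\end{gathered}\tag{6}$$

In case (i), put $y_\lambda=\lambda^{-d/2}Y^{-s}(h_\lambda)$ and $z_\lambda=[A^s,y_\lambda]$. Let $\gamma,\beta,\alpha$ be the compressions by $\iota_s$ of the three limits, and define $\Theta(M)$ from $\langle y_\lambda\iota_s\Psi,M^sy_\lambda\iota_s\Psi'\rangle$. Compression commutes with $\varepsilon_R$. So (D) gives $\gamma\in\mathfrak B(\emptyset,\emptyset)$ and $\alpha,\beta\in\mathfrak B(\emptyset,J)$, where $J$ is the support of $X$. Thus $\gamma$ is central, and $\alpha^s,\beta^s$ commute with $y_\lambda$. Again (6) holds.

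In both cases, rescale $h$ so that $\gamma\le1$. The map
$$\Theta'(M)=\Theta(M)+(1-\gamma)^{1/2}M(1-\gamma)^{1/2}$$
is positive and unital, hence contractive. Since $\Theta'^n(A)=A+n\beta$, we get $\beta=0$. Then $\Theta'^n(A^*A)=A^*A+n\alpha$, so $\alpha=0$. But $\omega(\alpha)$ is the limit (4) with $D=d$. ∎

**Lemma 8.** *For all strip fields $X,Y$, the brackets of $X^+$ and $Y^-$ are constant.*

*Proof.* Call $Y$ *good* if $Y^s$ and $X^{-s}$ have constant brackets for all $X$ and both $s$. Suppose $Y$ is not good and has minimal degree $d$ among such fields. Then $d\ge0$. Choose a non-constant $Z=X^{-s}{}_{(j)}Y^s$. By Lemma 7(i), $\deg Z<d$.

For large $c$, put $X'=X_c^*$, $Y'=Y_c^*$ and $Z'=Z_c^*$. The fields $X^{-s},Y^s,X'^{-s},Y'^s$ are pairwise local. We show that
$$\omega\big([[X^{-s}(f),Y^s(h)],Z'(\varphi)]\big)=0.\tag{7}$$
By (E1) and Lemma 4, this contradicts the choice of $Z$.

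By the Jacobi identity, the left side of (7) is a linear combination of terms $\omega([S_1^t(\cdot),T(\cdot)])$. Here $(S_1,S_2)$ is an ordering of $(X,Y)$, $t$ is the corresponding sign, and $T=S_2^{-t}{}_{(i)}Z'$. Such a term equals $\omega([S_1(\cdot),W(\cdot)])$, where $W=\iota_t^*T\iota_t$. By (D), $W$ is a strip field. It is local to $S_1$, and $\deg W\le\deg T\le\deg Z'<d$. It suffices to show that $W$ is constant.

Let $W'=W_e^*$ with $e$ large. Then
$$\omega([W'(\cdot),W(\cdot)])=\omega([W'^t(\cdot),T(\cdot)]).$$
By (E1), the values of $T$ are linear combinations of double commutators
$$[S_2^{-t}(\cdot),[S_3^{-t}(\cdot),S_4^t(\cdot)]],$$
where $(S_3,S_4)$ is an ordering of $(X',Y')$. Let the derivation $[W'^t(\cdot),\,\cdot\,]$ act on the three entries.

* Since $\deg W'<d$, the field $W'$ is good. On either of the first two entries the derivation therefore gives values of constant fields. These commute with the other entries.
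* On the last entry it gives values of the fields $(S_{4\,(i)}W')^t$. The fields $S_{4\,(i)}W'$ have degree less than $d$ by Lemma 5(a), so they are good. The resulting brackets with $S_3^{-t}$ are constant, and commute with $S_2^{-t}$.

All three contributions vanish. By Lemma 4, $W$ is constant. ∎

### Finite separation

Let $\mathcal F$ be the space of all norm-continuous, bilinear, translation-covariant maps $\Phi$ on $\mathcal S\times\mathcal S$ with $\Phi(f,g)\in\mathfrak B(I,J)$ for $\operatorname{supp}f\subset I$ and $\operatorname{supp}g\subset J$.

Call the strip fields $\Phi(\cdot,g)$, with $\Phi\in\mathcal F$ and $g\in C_c^\infty$, *letters*. A *word* is obtained from letters by repeatedly taking brackets of fields with disjoint supports. It is *proper* if at least one bracket is taken.

**Lemma 9.** *If $Z$ is a proper word, then $\partial Z$ commutes with $\varepsilon_R(M)$ for every $M$ in the C\*-algebra generated by $\mathcal F$.*

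*Proof.* Form the mirror double, whose copies $M^{\langle\pm\rangle}$ are moved apart in $u$. Fix $K=\Phi'(f',g')^{\langle-\rangle}$ with $\Phi'\in\mathcal F$. Write $\tilde X=X^{\langle+\rangle}$ and $D_X(f)=[\tilde X(f),K]$.

Let $X$ be a letter and $Y$ any strip field. By the mirror of Lemma 8, $D_X(f)$ commutes with $Q$. For large $b$, $K_{2b}$ commutes with $\tilde Y(h)$, so
$$[D_X(f),\tilde Y(h)]=[[\tilde X_{2b}(f),K_{2b}],\tilde Y(h)]=[[\tilde X_{2b}(f),\tilde Y(h)],K_{2b}].$$
Now pass to the double of the mirror double. By (D), this operator equals
$$\iota_-^*[[\tilde X^+(f),\tilde Y^-(h)],K^+]\iota_- .$$
By Lemma 8, applied to the mirror double, it is invariant under joint translations of $f$ and $h$.

We show by induction that $D_Z(\varphi)=0$ for proper words $Z$ and $\int\varphi=0$. For words $X,Y$ with brackets $Z_j$,
$$\sum_jD_{Z_j}(f^{(j)}h)=[D_X(f),\tilde Y(h)]-[D_Y(h),\tilde X(f)].$$
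We can arrange $\int f=\int h=0$ by adding distant bumps, without changing the left side. Each term on the right then either vanishes by induction, or is invariant under joint translations by the preceding paragraph. By (E1), $D_{Z_j}(\varphi)$ depends only on $\int\varphi$, as required.

Thus $\partial\tilde Z$ commutes with $M^{\langle-\rangle}$. Compressing to the $\langle+\rangle$ copy turns $M^{\langle-\rangle}$ into $\varepsilon_R(M)$. ∎

**Proposition 10.** *For $\Phi,\Phi'\in\mathcal F$, the operator $[\Phi(f,g),\Phi'(f',g')]$ commutes with $P$ if $g,g'$ have disjoint supports. It commutes with $Q$ if $f,f'$ have disjoint supports.*

*Proof.* We show that all proper words are constant. Otherwise choose a non-constant one, $Z=X_{(j)}Y$, of minimal degree. For large $c$, the field $Z'=Z_c^*$ is a proper word of the same degree, with support disjoint from those of $X$ and $Y$.

By Lemmas 9 and 7(ii), the words $X_{(i)}Z'$ and $Y_{(i)}Z'$ have smaller degree, so they are constant. The Jacobi identity gives $[[X(f),Y(h)],Z'(\varphi)]=0$. By Lemma 4, $Z$ is constant, a contradiction. The second statement is the mirror of the first. ∎

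## 5. An associative triple product

From now on the vacuum is unique, so translation-invariant local operators are scalars. Let $\mathcal F_0\subset\mathcal F$ consist of the fields with zero vacuum expectation.

Let $\mathfrak p=\mathcal F_0\otimes\mathcal S\otimes\mathcal S$ be the algebraic tensor product, with its natural involution. We use the same symbol for an element of $\mathfrak p$ and the corresponding operator. Put $\mathfrak p^{st}=\mathcal F_0\otimes\mathcal S_s\otimes\mathcal S_t$. Elements of $\mathfrak p^{st}$ annihilate $\Omega$ unless $s=t=+$.

**Lemma 11.** *Let $x,y\in\mathfrak p$.*

*(a) $\varepsilon_R(x)=\varepsilon_L(x)=0$.*

*(b) If $x,y\in\mathfrak p^{++}$, then $x^*y\Omega\in\mathbb C\Omega$.*

*(c) $[x,y]=C_L(x,y)+C_R(x,y)+\omega([x,y])$, where $C_{L/R}(x,y)=\varepsilon_{L/R}([x,y])-\omega([x,y])$.*

*Proof.* (a) For $\Phi\in\mathcal F_0$, the field $\varepsilon_R\circ\Phi$ lies in $\mathcal F_0$ and has the form $(\int f)\phi(g)$. By Proposition 10, $[\phi(g)^*,\phi(g)]$ commutes with $Q$. It also commutes with $P$, so it is scalar. By the Wintner–Wielandt theorem, a scalar commutator of bounded operators vanishes.

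Hence $\phi(g)\Omega=0$ for $g\in\mathcal S_+$. Every $\phi(g)\Omega$ is therefore invariant, and $\phi=0$. The statement for $\varepsilon_L$ is the mirror.

(b) Let $\operatorname{supp}\hat f\subset(-\infty,0)$. By Proposition 10,
$$\Phi(f,g)\Phi'(f',g')\Omega\in\ker P\tag{8}$$
if $g'$ is translated far enough. By analyticity and continuity, (8) holds for all $g,g'$. Combine this with its mirror.

(c) Let $\Pi$ be the spectral projection for $P>0$, $Q>0$. As a function of $(f,f')$, the vector $\Pi[\Phi(f,g),\Phi'(f',g')]\Omega$ has the form (2), by Proposition 10. It vanishes by (8) and (E2). So both sides of (c) agree on $\Omega$, and Lemma 3(a) applies. ∎

Let $x_i=\Phi_i(f_i,g_i)$. By Proposition 10, $C_R(x_1,x_2)$ vanishes for disjointly supported $f_1,f_2$. It is also invariant under their joint translation. So it depends on them only through the numbers $\int f_1^{(j)}f_2$. The mirror statement holds for $C_L$. In particular, **the elements of $\mathfrak p^{++}$ commute**.

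To define a triple product, translate $g_1,g_2$ jointly off the support of $g_3$. Translate $f_2,f_3$ jointly off the support of $f_1$. For the resulting operators $x_i'$, put
$$\{x_1,x_2,x_3\}=[x_1',[x_2',x_3']]=[[x_1',x_2'],x_3'].$$
The two expressions agree because $x_1'$ and $x_3'$ commute. By Proposition 10, the first is independent of the $u$-translation and the second of the $v$-translation.

The norm is at most $4\prod\|x_i\|$. The product vanishes if $f_2,f_3$ have disjoint supports, or if $g_1,g_2$ do. Applying (2) twice gives a finite expansion
$$\{x_1,x_2,x_3\}=\sum_{j,l}\Big(\int f_2^{(j)}f_3\Big)\Big(\int g_1^{(l)}g_2\Big)\,\Phi_{jl}(f_1,g_3).\tag{9}$$
The range of $j$ depends only on $\Phi_2,\Phi_3$, and that of $l$ only on $\Phi_1,\Phi_2$.

By (N3), $\Phi_{jl}\in\mathcal F$. Since $[x_2',x_3']$ commutes with $P$, Lemma 11(a) gives $\Phi_{jl}\in\mathcal F_0$. Thus (9) defines a trilinear product on $\mathfrak p$, with $\{x,y,z\}^*=\{x^*,y^*,z^*\}$.

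**Lemma 12.** *As operators,*
$$[C_L(x,y),z]=\{x,y,z\}-\{y,x,z\},\qquad[C_R(x,y),z]=\{z,y,x\}-\{z,x,y\},\tag{10}$$
$$\{\{x_1,x_2,x_3\},x_4,x_5\}=\{x_1,\{x_4,x_3,x_2\},x_5\}=\{x_1,x_2,\{x_3,x_4,x_5\}\}.\tag{11}$$

*Proof.* Translate the $v$-supports of $x,y$ jointly off that of $z$. This leaves $C_L(x,y)$ unchanged and makes $C_R(x,y)$ commute with $z$. Hence
$$[C_L(x,y),z]=[x,[y,z]]-[y,[x,z]].$$
The inner commutators commute with $P$, so these terms are the stated triple products. The second identity in (10) is the mirror of the first.

For (11), translate the pairs $(f_2,f_3)$, $(f_4,f_5)$, $(g_1,g_2)$ and $(g_3,g_4)$. By (9) this changes none of the three expressions. Arrange that the groups $\{f_1\},\{f_2,f_3\},\{f_4,f_5\}$ have mutually disjoint supports, and likewise $\{g_1,g_2\},\{g_3,g_4\},\{g_5\}$.

Then $x_i$ and $x_j$ commute for $|i-j|\ge2$. Each expression is a bracketing of the iterated commutator of $x_1,\dots,x_5$ in this order. By the Jacobi identity all these bracketings agree. ∎

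This argument is modelled on the coordinatisation of root-graded Lie algebras by Berman and Moody.

Write $xy^\dagger z=\{x,y^*,z\}$. For $x,y,z\in\mathfrak p^{++}$, Lemma 11(b) shows that $C_L(x,y^*)$ and $C_R(z,y^*)$ annihilate $\Omega$. Equations (9) and (10) then give
$$(xy^\dagger z)\Omega=C_L(x,y^*)z\Omega=C_R(z,y^*)x\Omega.\tag{12}$$

We also need positivity for mixed frequencies. For $z_i\in\mathfrak p^{++}$,
$$\begin{aligned}\sum_{i,j}\langle z_i\Omega,(x_ix_j^\dagger z_j)\Omega\rangle&\ge0&&(x_i\in\mathfrak p^{+-}),\\ \sum_{i,j}\langle z_j\Omega,(z_ix_i^\dagger x_j)\Omega\rangle&\ge0&&(x_i\in\mathfrak p^{-+}).\end{aligned}\tag{13}$$
To prove the first inequality, note that $\varepsilon_L(x_j^*x_i)=0$. Indeed, if the $u$-test functions are replaced by compactly supported ones, this operator is local and annihilates $\Omega$. Continuity gives the general case. So $C_L(x_i,x_j^*)=\varepsilon_L(x_ix_j^*)$, which is a positive operator matrix. Its entries annihilate $\Omega$, so the first equality in (12) still applies. The second inequality is the mirror of the first.

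## 6. Integrality

Taking adjoints in (12) gives, with $\Omega$ suppressed,
$$\langle w,xy^\dagger z\rangle=\langle yx^\dagger w,z\rangle=\langle wz^\dagger y,x\rangle.\tag{14}$$
By (12) and (14), the product descends to $\mathfrak p^{++}\Omega$. By (11),
$$(xy^\dagger z)w^\dagger e=x(wz^\dagger y)^\dagger e=xy^\dagger(zw^\dagger e).\tag{15}$$
Let $H_1$ be the closure of $\mathfrak p^{++}\Omega$. The operators $L(x,y):z\mapsto xy^\dagger z$ and $R(y,z):x\mapsto xy^\dagger z$ are bounded on $H_1$ by (12). Every $L$ commutes with every $R$.

The next lemma replaces the moment problem of [GR]. Its use of entire functions is in the spirit of the Edrei–Thoma theorem.

**Lemma 13.** *Let $x\in\mathfrak p^{++}$ and $L=L(x,x)$. The spectral measure $\nu$ of $L$ in $x\Omega$ is $\sum_ir_i\delta_{r_i}$, for a finite or infinite list of numbers $r_i>0$, possibly with repetitions. Moreover $\sum\sqrt{r_i}\le2\|x\|$ and $0\le L\le\|x\Omega\|^2$.*

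*Proof.* Put $x_0=x$, $x_{k+1}=xx^\dagger x_k$ and $c_k=\int r^kd\nu$. By (9) and (10), $[[x_k^*,x],x]=-2xx_k^\dagger x$, and this commutes with $x$. By (15), $(xx_k^\dagger x)\Omega=x_{k+1}\Omega$. With Lemma 11(b) we obtain
$$x_k^*e^{tx}\Omega=(tc_k-t^2x_{k+1})e^{tx}\Omega.$$

For real $t$, set $D(t)=\|e^{tx}\Omega\|^2$ and $F_k(t)=\operatorname{Re}\langle e^{tx}\Omega,x_ke^{tx}\Omega\rangle$. Then $D'=2F_0$ and $F_k=tc_kD-t^2F_{k+1}$. Comparing Taylor series gives $D(t)=\Delta(t^2)$, where near $0$
$$\frac{\Delta'(s)}{\Delta(s)}=\sum_k(-s)^kc_k=\int\frac{d\nu(r)}{1+sr}.\tag{16}$$

The entire function $D(t)=\omega(e^{tx^*}e^{tx})$ satisfies $|D(t)|\le e^{2\|x\||t|}$. So $\Delta$ has order at most $\frac12$. Hadamard's theorem gives $\Delta(s)=\prod(1+r_is)$ with $\sum|r_i|<\infty$.

The right side of (16) is holomorphic off the real axis, so the $r_i$ are real. Comparing coefficients gives $c_k=\sum r_i^{k+1}$ for all $k\ge0$. Thus $\nu=\sum r_i\delta_{r_i}$, and positivity of $\nu$ forces $r_i>0$.

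For a nonnegative polynomial $\varphi(r)=\sum\varphi_kr^k$, put $y=\sum\varphi_kx_k$. Then $L(y,y)=L\varphi(L)^2$, so (16), applied to $y$, gives
$$\|e^y\Omega\|^2=\prod_i\big(1+r_i\varphi(r_i)^2\big).$$
Replace $\varphi$ by $\varphi+s$ and differentiate the logarithm at $s=0$:
$$\sum_i\frac{r_i\varphi(r_i)}{1+r_i\varphi(r_i)^2}=\frac{\operatorname{Re}\langle e^y\Omega,xe^y\Omega\rangle}{\|e^y\Omega\|^2}\le\|x\|.$$
Choosing $\varphi(r_i)=r_i^{-1/2}$ at arbitrarily many points gives $\sum\sqrt{r_i}\le2\|x\|$.

Finally, for bounded Borel $\varphi$ and $z\in\mathfrak p^{++}$ we have $\varphi(L)Lz\Omega=R(x,z)\varphi(L)x\Omega$. This vanishes if $\varphi$ vanishes at all $r_i$. So the spectrum of $L$ lies in $\{0\}\cup\{r_i\}$, and $\sum r_i=\|x\Omega\|^2$. ∎

By polarisation, the triple product extends to a bounded product on $H_1$. Since $\nu(\{0\})=0$, the ranges of the operators $L(x,y)$ span a dense subspace.

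We regard a Hilbert tensor product $K\otimes K'$ as the space of Hilbert–Schmidt operators $\overline{K'}\to K$. There $xy^\dagger z$ is the operator product, with $\dagger$ the adjoint. The next lemma is a variant of Ambrose's structure theorem for H\*-algebras.

**Lemma 14.** *Let a Hilbert space $\mathfrak E$ carry a bounded triple product satisfying (14) and (15). Suppose that $L(x,x)\ge0$ and that the ranges of the $L(x,y)$ span a dense subspace. Then*
$$\mathfrak E\cong\bigoplus_\sigma K_\sigma\otimes K'_\sigma,\qquad\|x\|^2=\sum_\sigma d_\sigma\|x_\sigma\|_2^2,$$
*with the blockwise operator product and real weights $d_\sigma>0$.*

*Proof.* The closed span $\mathfrak A$ of the $L(x,y)$ is a C\*-algebra. Right multiplication $a\mapsto aL(x,y)=L(ax,y)$ factors through $\mathfrak E$, so it is weakly compact. By taking limits and adjoints, all left and right multiplications on $\mathfrak A$ are weakly compact.

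A C\*-algebra with this property is a $c_0$-sum of algebras $\mathcal K(K_\sigma)$ of compact operators [OY]. Its nondegenerate representation on $\mathfrak E$ has the form $\bigoplus K_\sigma\otimes K_\sigma'$.

Let $e\in\mathcal K(K_\sigma)$ be a minimal projection. For $x,y\in e\mathfrak E$ we have $L(x,y)=\kappa(x,y)e$ with $\kappa$ scalar. Taking $w=z$ a unit vector of $e\mathfrak E$ in (14) gives $\kappa(x,y)=\kappa(w,w)\langle y,x\rangle$. Here $\kappa(w,w)>0$, since $e\mathfrak Ae\ne0$. Put $d_\sigma=1/\kappa(w,w)$.

The identity $L(ax,a'y)=aL(x,y)a'^*$ now shows that products between different blocks vanish, and that the product in block $\sigma$ is $d_\sigma^{-1}$ times the operator product. Rescale each block by $d_\sigma^{-1/2}$. ∎

Apply this to $H_1$. The spectral measure in Lemma 13 equals $\sum_\sigma d_\sigma\sum_s s^2\delta_{s^2}$, where $s$ runs over the singular values of $(x\Omega)_\sigma$.

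Approximate a rank-one element of block $\sigma$ by some $x\Omega\in\mathfrak p^{++}\Omega$. Since the triple product is bounded, the approximation is uniform over all blocks in operator norm. The largest singular value is therefore simple and occurs only in block $\sigma$. Lemma 13 gives $d_\sigma\in\mathbb N$.

Hence $\pi(x)=\bigoplus_\sigma(x\Omega)_\sigma\otimes1_{d_\sigma}$ defines a map from $\mathfrak p^{++}$ to a space $K\otimes K'$, with
$$\pi(xy^\dagger z)=\pi(x)\pi(y)^\dagger\pi(z),\qquad\|\pi(x)\|_2=\|x\Omega\|.\tag{17}$$
For any map satisfying (17), the nonzero singular values of $\pi(x)$ are the numbers $\sqrt{r_i}$. So $\pi(x)$ is trace class.

## 7. Reconstruction of the fermions

### Polynomial kernels

**Lemma 15.** *Let $t_\Phi(f,g)\in K\otimes K'$ be trilinear in $\Phi$ and $f,g\in\mathcal S_+$. Suppose the ranges of these operators and of their adjoints span dense subspaces. Suppose also that*
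$$t_\Phi(f,g)^\dagger t_{\Phi'}(f',g')=\int\overline{\hat f}\,\widehat{f'}\;G_{(\Phi,g),(\Phi',g')}(p)\,\frac{dp}{2\pi},\tag{18}$$
*where $G$ is an operator polynomial with degree bounded in terms of $\Phi,\Phi'$, and is a positive semidefinite kernel for every real $p$. Assume the mirror condition as well. Then there are isometries $K\to L^2(\mathbb R)\otimes V$ and $K'\to L^2(\mathbb R)\otimes V'$ under which*
$$t_\Phi(f,g)=\sum_{m,n\le N_\Phi}f^{(m)}\otimes g^{(n)}\otimes T_{\Phi,mn},\qquad T_{\Phi,mn}\in V\otimes V'.\tag{19}$$
*The $T_{\Phi,mn}$ are linear in $\Phi$, and are trace class if the $t_\Phi(f,g)$ are. The same holds for real Hilbert spaces, with $f,g$ ranging over the real Schwartz functions.*

*Proof.* For $s=(\Phi,g,\eta)$, put $s(f)=t_\Phi(f,g)\eta$. The inner products of these vectors are given by scalar polynomials $G_{ss'}(p)$, which form a positive semidefinite kernel.

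The matrix Fejér–Riesz theorem says that a matrix polynomial which is positive semidefinite on $\mathbb R$ equals $M(p)^*M(p)$ there, for some matrix polynomial $M$ (see [HS]). So for any finite set of indices there are vector polynomials $v_s(p)=\sum_m(-ip)^mv_{s,m}$ with $\langle v_s(p),v_{s'}(p)\rangle=G_{ss'}(p)$.

The identity $\|v_s(p)\|^2=G_{ss}(p)$ bounds the degree and the coefficients of $v_s$ independently of the finite set. An ultraproduct therefore gives such vectors for all $s$ in one Hilbert space $V$. The map
$$s(f)\mapsto\sum_mf^{(m)}\otimes v_{s,m}$$
defines an isometry on $K$. In the real case, replace the inner product of $V$ by its real part. Treat $K'$ in the same way.

The derivatives of a fixed nonzero test function are linearly independent. Contracting with dual $L^2$-functions defines tensors $t_m(g)$ with $t_m(g)\eta=v_{(\Phi,g,\eta),m}$. Thus $t_\Phi(f,g)=\sum f^{(m)}\otimes t_m(g)$ for every $f$. The mirror expansion then gives (19). Each $T_{\Phi,mn}$ is obtained from a tensor $t_\Phi(f,g)$ by two such contractions, which preserve the trace class. Uniqueness of the coefficients gives linearity. ∎

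We verify the hypotheses for $\pi$. By (17), $\pi(z)\pi(x)^\dagger\pi(x')=\pi(zx^\dagger x')$, and the operators $\pi(z)$ have no common kernel. By (9), $\pi(x)^\dagger\pi(x')$ therefore depends linearly on finitely many numbers $\int\bar f^{(j)}f'$. This is (18), with the required degree bound. Positivity for $p>0$ is automatic.

For general $f,f'$, the right side of (18) defines an operator $O(x,x')$. It is block diagonal, acts trivially on the multiplicity spaces $\mathbb C^{d_\sigma}$, and satisfies $\pi(z)O(x,x')=\pi(zx^\dagger x')$. For $x_i\in\mathfrak p^{-+}$, inequality (13) reads
$$\sum_{i,j}\operatorname{Tr}\big(\pi(z_i)O(x_i,x_j)\pi(z_j)^\dagger\big)\ge0 .$$
Letting the $z_i\Omega$ tend to rank-one elements of a block shows that the matrix $(O(x_i,x_j))$ is positive. Concentrating $\hat f$ at a point gives $G(p)\ge0$ for $p<0$. The mirror condition follows in the same way.

We use (19) to **extend $\pi$ to all of $\mathfrak p$**. The first identity in (17) persists. Indeed, both sides are finite expansions in derivatives of $f_1,g_3$ and in the integrals of (9), and the coefficients of such an expansion are determined on $\mathcal S_+$. We also have
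$$\|\pi(x^*)\|_2=\|\pi(x)\|_2\qquad(x\in\mathfrak p).\tag{20}$$

To see (20), note that $\langle\pi(x),\pi(x')\rangle$ is an integral over $\mathbb R^2$ against a polynomial $\rho_{\Phi,\Phi'}(p,q)$. On the open positive quadrant this polynomial is the density of the two-point function, which has no mass on the axes by Lemma 11(a). For $uv\ne0$, the monomial $p^jq^k$ contributes a nonzero multiple of $u^{-j-1}v^{-k-1}$ to the two-point function. So (N2) gives $\rho_{\Phi,\Phi'}(p,q)=\rho_{\Phi'^*,\Phi^*}(-p,-q)$, which is (20).

### The vacuum functional

Put $x^{(1)}=x$ and $x^{(2)}=x\otimes1+1\otimes x$. Recall the map $\theta$ from Section 1.

**Lemma 16.** *Let $n\in\{1,2\}$. Let $t$ be a linear map on $\mathfrak p$ of the form (19), with trace-class coefficients in the complexification of $V\otimes V'$, where $V,V'$ are real. Suppose*
$$t(x^*)=\overline{t(x)},\qquad t(\{x,y,z\})=t(x)t(y)^{\mathsf T}t(z),$$
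*and $\|t(x)\|_2^2=n\|x\Omega\|^2$ on $\mathfrak p^{++}$. Then the families $x^{(n)}$ and $\theta(t(x))$ have the same vacuum expectation values.*

*Proof.* Let $(\cdot,\cdot)$ denote the complex-bilinear inner product. The anticommutation relations give
$$[\theta(\xi\otimes\eta),\theta(\xi'\otimes\eta')]=\tfrac12(\eta,\eta')[\psi(\xi),\psi(\xi')]+\tfrac12(\xi,\xi')[\chi(\eta),\chi(\eta')].\tag{21}$$
By (21) and (10), both families satisfy
$$[[x,y],z]=\{x,y,z\}-\{y,x,z\}+\{z,y,x\}-\{z,x,y\}.$$
In both, $\mathfrak p^{st}$ annihilates the vacuum unless $s=t=+$. In both, for $x,y\in\mathfrak p^{++}$, the operator corresponding to $x^*y$ multiplies the vacuum by $n\langle x\Omega,y\Omega\rangle$.

Call the elements of the spaces $\mathfrak p^{st}$, and commutators of two such elements, *generators*. Each generator, or its adjoint, multiplies the vacuum by a scalar that is the same in both families. The commutator of two generators is the same combination of generators in both. Moving one factor to the appropriate end of a product proves, by induction on the length, that all expectations of products of generators agree.

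This covers test functions in $\mathcal S_++\mathcal S_-$. We remove the restriction one variable at a time. In that variable the difference of the two expectations has Fourier transform supported at $0$, so it is a polynomial. It tends to zero under translations: by Lemma 11(a) for the first family, and because translates in $L^2$ tend weakly to zero for the second. Hence it vanishes. ∎

### The real structure

It remains to make $\pi$ real. The next lemma removes the only obstruction.

**Lemma 17.** *For $x\in\mathfrak p^{++}$ and $y\in\mathfrak p^{+-}$, every nonzero singular value of*
$$B=\pi(x)\pi(y^*)^\dagger-\pi(y)\pi(x^*)^\dagger$$
*has even multiplicity.*

*Proof.* Put $t(z)=\pi(z)\oplus\overline{\pi(z^*)}$, using the conjugations that exchange the summands of $V\oplus\overline V$ and of $V'\oplus\overline{V'}$. By (20), Lemma 16 applies with $n=2$.

The antisymmetric tensor $t(x)t(y)^{\mathsf T}-t(y)t(x)^{\mathsf T}$ has the singular values $s_k$ of $B$, each taken twice. Write it in normal form as $\sum_ks_k(e_k\otimes e_k'-e_k'\otimes e_k)$, with orthonormal positive-frequency vectors. By (21),
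$$[\theta(t(x)),\theta(t(y))]=\sum_ks_k\psi(e_k)\psi(e_k').$$
Lemma 16 therefore gives, for real $\tau$,
$$\|e^{\tau[x,y]}\Omega\|^4=\prod_k(1+\tau^2s_k^2).$$
The left side is the square of an entire function of $\tau$. So all zeros have even order. ∎

Let $\mathfrak E$ be the Hilbert–Schmidt closure of $\pi(\mathfrak p)$, and decompose it by Lemma 14. A rank-one partial isometry in block $\sigma$ is, as a concrete operator, a partial isometry of rank $d_\sigma$. So these weights are again integers.

By (20), $\pi(x)\mapsto\pi(x^*)$ extends to an isometric antilinear involution $x\mapsto x^\#$ of $\mathfrak E$ that preserves the triple product. It induces an antilinear automorphism of $\bigoplus\mathcal K(K_\sigma)$. Hence it maps each block $\sigma$ onto a block $\bar\sigma$ of the same weight, by a product $S_\sigma\otimes S'_\sigma$ of antiunitaries.

If $\bar\sigma\ne\sigma$, we may take $S_{\bar\sigma}=S_\sigma^{-1}$ and $S'_{\bar\sigma}=S_\sigma'^{-1}$. If $\bar\sigma=\sigma$, then $S_\sigma^2=S_\sigma'^2=\pm1$.

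*When the sign is $-1$, the weight $d_\sigma$ is even.* The projections onto positive $u$- and $v$-frequencies preserve $\mathfrak E$, because $\mathcal S_++\mathcal S_-$ is dense in every Sobolev space. They act by left and right multiplication, so they are given by projections on $K_\sigma$ and $K'_\sigma$. The antiunitaries exchange these projections with their complements. We can therefore choose positive-frequency unit vectors $\xi\in K_\sigma$ and $\eta\in K'_\sigma$.

The elements $x=\xi\otimes\eta$ and $y=\xi\otimes S'_\sigma\eta$ lie in the closures of $\pi(\mathfrak p^{++})$ and $\pi(\mathfrak p^{+-})$, respectively. Since $x^\#=S_\sigma\xi\otimes S'_\sigma\eta$ and $y^\#=-S_\sigma\xi\otimes\eta$, we have
$$x(y^\#)^\dagger-y(x^\#)^\dagger=2\,x(y^\#)^\dagger .$$
As a concrete operator this is twice a partial isometry of rank $d_\sigma$. Close approximations therefore give an operator $B$ as in Lemma 17 with exactly $d_\sigma$ singular values greater than $1$. So $d_\sigma$ is even.

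### End of the proof of Theorem 1

On $\mathbb C^{d_\sigma}$, let $j_\sigma$ be complex conjugation. When the sign above is $-1$, compose it with a real orthogonal matrix of square $-1$, which exists because $d_\sigma$ is even.

The antiunitaries $\bigoplus S_\sigma\otimes j_\sigma$ and $\bigoplus S'_\sigma\otimes j_\sigma$ then have square $1$. They define real structures on $\bigoplus K_\sigma\otimes\mathbb C^{d_\sigma}$ and $\bigoplus K'_\sigma\otimes\mathbb C^{d_\sigma}$. Since $j_\sigma\otimes j_\sigma$ fixes $1_{d_\sigma}=\sum_i e_i\otimes e_i$, the map
$$t(x)=\bigoplus_\sigma\pi(x)_\sigma\otimes1_{d_\sigma}$$
satisfies $t(x^*)=\overline{t(x)}$. It preserves the triple product, and $t(x)$ has the same singular values as $\pi(x)$.

As before, (9) gives (18) and its mirror for $t$. Positivity for every real $p$ is now automatic, because these formulas hold for all Schwartz functions. Apply the real case of Lemma 15 to hermitian fields and real test functions, and complexify. The result satisfies the hypotheses of Lemma 16 with $n=1$.

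Each member of the given family is a real constant plus a hermitian element of $\mathcal F_0$. After absorbing signs $(-1)^{m+n}$ into $T_{\Phi,mn}$, the family therefore has the same joint Wightman functions as the fields (1). Cyclicity of the vacuum gives the unitary equivalence. ∎
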